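\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\bu}{\bullet}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Matlis equivalences and flatness]
{Elementary proofs of the Matlis equivalences \\
and of flatness for a ring epimorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of three theorems of Bazzoni and Positselski on a
ring epimorphism $u\colon R\to U$ with $\Tor_1^R(U,U)=0$: the two Matlis
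category equivalences, and the flatness of $U$ when $R$ is commutative
and $U$ has projective dimension at most~$1$ over~$R$.
The equivalences are obtained from long exact sequences, without
spectral sequences.
Flatness is obtained from Cramer's rule, without tilting or silting
theory.
The two categories related by the second equivalence turn out to be
equivalent even when the hypothesis $\Tor_2^R(U,U)=0$ is dropped.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The purpose of this note is to prove the Matlis category equivalences
for a ring epimorphism, and the accompanying flatness theorem, by
elementary means and in their full generality.
We begin by recalling what these results are about.

A ring homomorphism $u\colon R\to U$ is an \emph{epimorphism} when
multiplication identifies $U\ot_RU$ with~$U$.
It singles out two classes of left $R$-modules: the
\emph{$u$-comodules} $M$, for which $U\ot_RM=0=\Tor_1^R(U,M)$, and the
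\emph{$u$-contramodules} $C$, for which
$\Hom_R(U,C)=0=\Ext^1_R(U,C)$.
A Matlis equivalence matches a category of comodules with a category of
contramodules.
For $\mathbb Z\to\mathbb Q$, the two classes are the torsion groups and
the reduced cotorsion groups, and two such equivalences were found by
Harrison~\cite{Harr}.
Matlis~\cite{Mat} carried them over to commutative domains.
Positselski~\cite{PMat} treated commutative localizations of projective
dimension at most~$1$, and Facchini and Nazemian~\cite{FN} obtained the
first equivalence for certain Ore localizations.

The general statements are due to Bazzoni and
Positselski~\cite[Theorems~1.3, 2.3, and~5.2]{BP}.
Assuming $\Tor_1^R(U,U)=0$, they prove the following (the terms are
defined in Section~\ref{first-secn}).
\begin{enumerate}
\item[(I)] Divisible comodules are equivalent to torsionfree
contramodules.
\item[(II)] If also $\Tor_2^R(U,U)=0$, then cospecial comodules are
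equivalent to special contramodules.
\item[(III)] If $R$ is commutative and $\pd{}_RU\le1$, then $U$ is flat
over~$R$.
\end{enumerate}
We reprove all three, with the same functors and no additional
hypotheses.
In particular, $u$ need not be injective, and the rings in (I) and~(II)
need not be commutative.
The triangulated equivalences of~\cite[Sections~6--7]{BP} are a separate
matter and are not discussed here.

Our proofs of (I) and~(II) examine short exact sequences in which one
term is a $U$-module.
When it is the middle term, the long exact sequences of $\Tor$ and
$\Ext$ give~(I).
The short exact sequences involved are those used in~\cite{BP}, but the
separate change-of-rings argument of~\cite[Lemma~1.4]{BP} is no longer
needed.

When the $U$-module is an outer term, one finds that both categories
in~(II) are equivalent to a third one, that of torsion reduced modules.
Here one pushout and one pullback replace the spectral sequences
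of~\cite[Proposition~2.4 and Lemmas~2.5--2.6]{BP}.
These are universal extensions of the kind used by
Bongartz~\cite{Bon} and Geigle--Lenzing~\cite{GL}, and the way we build
them imitates Schur's construction of the covering group of a perfect
group.
From~\cite{BP} we keep the two-term complex $R\to U$, its five-term
sequences, and the observation that it is insensitive to $U$-modules in
low degrees.
The vanishing of $\Tor_2^R(U,U)$ serves only to identify the resulting
functors with those of~\cite{BP}.
Thus we get slightly more than~(II).
For surjective~$u$, the stronger statement is a known fact about
idempotent ideals; see Example~\ref{idempotent-ex}.

The proof of~(III) in~\cite{BP} attaches a silting module
to~$u$~\cite{MS}, dualizes it, and applies the theory of cotilting and
cosilting classes of cofinite type over commutative
rings~\cite{Hrb,AH}.
Two related results are known.
For Noetherian $R$, the bound on the projective dimension can be
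omitted~\cite[Proposition~4.5]{AMSTV}.
For arbitrary commutative $R$, \v S\v tov\'\i\v cek~\cite{Sto} showed
that the flat epimorphisms are exactly the silting ones.
His proof of flatness localizes at the primes coming from $U$, and
relies on silting theory as well.
We also test flatness at the residue fields of~$U$, but all we need is
the classical fact, familiar from McCoy's theorem, that the maximal
minors of a matrix annihilate the solutions of its homogeneous linear
system.
This proof is in Section~\ref{flat-secn}.
It depends on the earlier sections only through
Lemma~\ref{vanishing-lem}.

\section{First Matlis Equivalence}
\label{first-secn}

Throughout, $u\colon R\to U$ is an epimorphism of associative unital
rings, and $U/R$ denotes the bimodule $\coker u$.
Modules are left $R$-modules and $\ot$, $\Hom$, $\Tor$, $\Ext$ are taken
over~$R$, unless we say otherwise.

For any module $X$, the groups $\Tor_i(U,X)$ and $\Ext^i(U,X)$ are left
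$U$-modules, and the maps in their long exact sequences are $U$-linear.
On $\Hom(U,X)$ the action is $(vf)(w)=f(wv)$.
There are natural maps
$$
 \eta_X\colon X\rarrow U\ot X,\quad x\longmapsto 1\ot x,
 \qquad
 \epsilon_X\colon\Hom(U,X)\rarrow X,\quad f\longmapsto f(1),
$$
with $\coker\eta_X=(U/R)\ot X$ and $\ker\epsilon_X=\Hom(U/R,X)$.
Since $U\ot U=U$, both $\eta_D$ and $\epsilon_D$ are bijective for a
$U$-module~$D$ \cite[Section~XI.1]{St}.
We use them to identify $U\ot D$ and $\Hom(U,D)$ with~$D$.
With these identifications,
\begin{equation} \label{identities}
 U\ot\eta_X=\id_{U\ot X}
 \qquad\text{and}\qquad
 \Hom(U,\epsilon_X)=\id_{\Hom(U,X)}.
\end{equation}

We follow the terminology of~\cite{BP}, omitting the prefix ``$u$-''.
A module $X$ is
\begin{itemize}
\item \emph{torsionfree} if $\eta_X$ is injective, \emph{special} if
$\eta_X$ is surjective, and \emph{torsion} if $U\ot X=0$;
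\item \emph{divisible} if $\epsilon_X$ is surjective, \emph{cospecial}
if $\epsilon_X$ is injective, and \emph{reduced} if $\Hom(U,X)=0$.
\end{itemize}
So a comodule is a torsion module $M$ with $\Tor_1(U,M)=0$, and a
contramodule is a reduced module $C$ with $\Ext^1(U,C)=0$.
By naturality of $\eta$ and $\epsilon$, an $R$-submodule of a
$U$-module is torsionfree, and an $R$-quotient of a $U$-module is
divisible.

\begin{thm} \label{first-thm}
Let\/ $\Tor_1(U,U)=0$.
The adjoint functors $(U/R)\ot{-}$ and\/ $\Hom(U/R,{-})$ restrict to
mutually inverse equivalences between torsionfree contramodules and
divisible comodules.
\end{thm}

The proof uses two lemmas.
The first is standard, and it is the only place in the paper where the
vanishing of $\Tor_i(U,U)$ is used directly.

\begin{lem} \label{vanishing-lem}
If\/ $\Tor_i(U,U)=0$ for $1\le i\le n$, then\/
$\Tor_i(U,D)=0=\Ext^i(U,D)$ for every $U$-module $D$ and $1\le i\le n$.
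\end{lem}

\begin{proof}
Let $P_\bu$ be a projective resolution of the left $R$-module~$U$.
By assumption, the terms of $U\ot P_\bu$ in degrees $\le n+1$ form the
beginning of a projective resolution of the $U$-module $U\ot U=U$.
For $1\le i\le n$ we get
$$
 \Ext^i(U,D)=H^i\Hom_U(U\ot P_\bu,\,D)=\Ext^i_U(U,D)=0.
$$
Using a projective resolution $Q_\bu$ of the right $R$-module $U$
instead, we get
$\Tor_i(U,D)=H_i((Q_\bu\ot U)\ot_UD)=\Tor_i^U(U,D)=0$.
\end{proof}

\begin{lem} \label{middle-lem}
Let\/ $\Tor_1(U,U)=0$, and let\/ $0\to C\to D\to M\to0$ be an exact
sequence of $R$-modules in which $D$ is a $U$-module.
Then

\textup{(a)} $M$ is a comodule if and only if the induced map
$\alpha\colon U\ot C\to U\ot D=D$ is bijective;

\textup{(b)} $C$ is a contramodule if and only if the induced map
$\beta\colon D=\Hom(U,D)\to\Hom(U,M)$ is bijective.
\end{lem}

\begin{proof}
By Lemma~\ref{vanishing-lem}, the long exact sequences read
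\begin{gather*}
 0\rarrow\Tor_1(U,M)\rarrow U\ot C\overset{\alpha}\rarrow D
 \rarrow U\ot M\rarrow0, \\
 0\rarrow\Hom(U,C)\rarrow D\overset{\beta}\rarrow\Hom(U,M)
 \rarrow\Ext^1(U,C)\rarrow0. \qedhere
\end{gather*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{first-thm}]
For a divisible comodule $M$, put $C=\Hom(U/R,M)$ and apply
Lemma~\ref{middle-lem} to
$$
 0\rarrow C\rarrow\Hom(U,M)\overset{\epsilon_M}\rarrow M\rarrow0.
$$
Here $\beta$ is the identity by~\eqref{identities}, so $C$ is a
contramodule.
It is torsionfree, being contained in a $U$-module.
As $M$ is a comodule, $\alpha$ is bijective.
Since $\alpha\eta_C$ is the inclusion of~$C$, passing to cokernels gives
an isomorphism $(U/R)\ot C\to M$, \ $\bar v\ot f\mapsto f(\bar v)$.
This is the adjunction counit.

For a torsionfree contramodule $C$, put $M=(U/R)\ot C$ and apply the
lemma to
$$
 0\rarrow C\overset{\eta_C}\rarrow U\ot C\rarrow M\rarrow0.
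$$
Now $\alpha$ is the identity, so $M$ is a comodule.
It is divisible, being a quotient of a $U$-module.
As $C$ is a contramodule, $\beta$ is bijective.
Since $\epsilon_M\beta$ is the projection onto~$M$, passing to kernels
gives an isomorphism $C\to\Hom(U/R,M)$, \
$c\mapsto(\bar v\mapsto\bar v\ot c)$.
This is the adjunction unit.
\end{proof}

\section{Second Matlis Equivalence}
\label{second-secn}

Write $K^\bu$ for the complex of bimodules $R\to U$, concentrated in
cohomological degrees $-1$ and~$0$.
The modules $\Tor_i(K^\bu,X)$ and $\Ext^i(K^\bu,X)$ are the homology of
$K^\bu\ot P_\bu$ and the cohomology of $\Hom(K^\bu,J^\bu)$, for a
projective resolution $P_\bu$ and an injective resolution $J^\bu$
of~$X$.
They have the usual long exact sequences in the variable~$X$.
We set
$$
 \Gamma(X)=\Tor_1(K^\bu,X), \qquad \Delta(X)=\Ext^1(K^\bu,X).
$$
The exact sequence of complexes $0\to U\to K^\bu\to R[1]\to0$ yields
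natural exact sequences of modules
\begin{gather}
 0\to\Tor_1(U,X)\to\Gamma(X)\to X\xrightarrow{\eta_X}U\ot X
 \to\Tor_0(K^\bu,X)\to0, \label{tor-seq} \\
 0\to\Ext^0(K^\bu,X)\to\Hom(U,X)\xrightarrow{\epsilon_X}X\to\Delta(X)
 \to\Ext^1(U,X)\to0, \label{ext-seq}
\end{gather}
and isomorphisms $\Tor_2(K^\bu,X)\cong\Tor_2(U,X)$ and
$\Ext^2(K^\bu,X)\cong\Ext^2(U,X)$.
Hence, by Lemma~\ref{vanishing-lem}, every $U$-module $D$ satisfies
\begin{equation} \label{K-vanishing}
 \Tor_i(K^\bu,D)=0=\Ext^i(K^\bu,D)
\end{equation}
for $i=0,1$ if $\Tor_1(U,U)=0$, and also for $i=2$ if in addition
$\Tor_2(U,U)=0$.
Finally, we put
$$
 t(X)=\ker\eta_X, \qquad r(X)=\coker\epsilon_X.
$$

Part~(c) of the next theorem is~\cite[Theorem~2.3]{BP}.

\begin{thm} \label{second-thm}
Let\/ $\Tor_1(U,U)=0$.
Then

\textup{(a)} the functors $r$ and\/ $\Gamma$ are mutually inverse
equivalences between cospecial comodules and torsion reduced modules;

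\textup{(b)} the functors $t$ and\/ $\Delta$ are mutually inverse
equivalences between special contramodules and torsion reduced modules;

\textup{(c)} if also\/ $\Tor_2(U,U)=0$, the functors\/ $\Delta$ and\/
$\Gamma$ are mutually inverse equivalences between cospecial comodules
and special contramodules.
\end{thm}

We prepare for the proof with two lemmas.
The first one recognizes $\Gamma(A)$ and $\Delta(B)$ among extensions,
and the second one constructs the required extensions.

\begin{lem} \label{recognition-lem}
Let\/ $\Tor_1(U,U)=0$, and let $D$ be a $U$-module.

\textup{(a)} An exact sequence\/ $0\to D\to M\to A\to0$ with $M$ a
comodule induces a natural isomorphism $M\cong\Gamma(A)$.

\textup{(b)} An exact sequence\/ $0\to B\to C\to D\to0$ with $C$ a
contramodule induces a natural isomorphism $C\cong\Delta(B)$.
\end{lem}

\begin{proof}
The maps $\Gamma(M)\to M$ and $C\to\Delta(C)$ are bijective
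by~\eqref{tor-seq} and~\eqref{ext-seq}.
The maps $\Gamma(M)\to\Gamma(A)$ and $\Delta(B)\to\Delta(C)$ are
bijective by~\eqref{K-vanishing} with $i=0,1$.
\end{proof}

\begin{lem} \label{extension-lem}
Let\/ $\Tor_1(U,U)=0$.

\textup{(a)} If $A$ is torsion, then\/ $\Gamma(A)$ is a comodule.

\textup{(b)} If $B$ is reduced, then\/ $\Delta(B)$ is a contramodule.
\end{lem}

\begin{proof}
Part~(a): choose an exact sequence $0\to L\to F\to A\to0$ with $F$
projective, and put $D=\Tor_1(U,A)$.
Since $U\ot A=0$, there is an exact sequence of $U$-modules
$$
 0\rarrow D\overset{\partial}\rarrow U\ot L\rarrow U\ot F\rarrow0.
$$
It splits, because $U\ot F$ is projective over~$U$.
Let $p\colon U\ot L\to D$ be $U$-linear with $p\partial=\id$.
Pushing the chosen sequence out along $p\eta_L\colon L\to D$, we obtain
an extension $0\to D\to M\to A\to0$.
We have $U\ot(p\eta_L)=p$ by~\eqref{identities}.
So, by naturality, the connecting map $\Tor_1(U,A)\to U\ot D=D$ of this
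extension is $p\partial=\id$.
The exact sequence
$$
 0=\Tor_1(U,D)\to\Tor_1(U,M)\to D\xrightarrow{\id}D
 \to U\ot M\to U\ot A=0
$$
shows that $M$ is a comodule, and $\Gamma(A)\cong M$ by
Lemma~\ref{recognition-lem}(a).

Part~(b): choose an exact sequence $0\to B\to J\to Q\to0$ with $J$
injective, and put $D=\Ext^1(U,B)$.
Since $\Hom(U,B)=0$, there is an exact sequence of $U$-modules
$$
 0\rarrow\Hom(U,J)\rarrow\Hom(U,Q)\overset{\partial}\rarrow D\rarrow0.
$$
It splits, because $\Hom(U,J)$ is injective over~$U$.
Let $s\colon D\to\Hom(U,Q)$ be $U$-linear with $\partial s=\id$.
Pulling the chosen sequence back along $\epsilon_Qs\colon D\to Q$, we
obtain an extension $0\to B\to C\to D\to0$.
We have $\Hom(U,\epsilon_Qs)=s$ by~\eqref{identities}, so the connecting
map of this extension is $\partial s=\id$.
The exact sequence
$$
 0=\Hom(U,B)\to\Hom(U,C)\to D\xrightarrow{\id}D
 \to\Ext^1(U,C)\to\Ext^1(U,D)=0
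$$
shows that $C$ is a contramodule, and $\Delta(B)\cong C$ by
Lemma~\ref{recognition-lem}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second-thm}]
Part~(a): a cospecial comodule $M$ fits into an exact sequence
\begin{equation} \label{M-seq}
 0\rarrow\Hom(U,M)\overset{\epsilon_M}\rarrow M\rarrow r(M)\rarrow0.
\end{equation}
The module $r(M)$ is torsion, as a quotient of~$M$.
It is reduced, since $\Hom(U,\epsilon_M)$ is bijective
by~\eqref{identities} and $\Ext^1(U,\Hom(U,M))=0$ by
Lemma~\ref{vanishing-lem}.
Lemma~\ref{recognition-lem}(a) gives a natural isomorphism
$M\cong\Gamma(r(M))$.

Conversely, let $E$ be torsion and reduced.
Then $\Gamma(E)$ is a comodule by Lemma~\ref{extension-lem}(a), and
\eqref{tor-seq} gives an exact sequence $0\to D\to\Gamma(E)\to E\to0$
with $D=\Tor_1(U,E)$.
As $\Hom(U,E)=0$, we have $\Hom(U,\Gamma(E))=\Hom(U,D)=D$, and
$\epsilon_{\Gamma(E)}$ is the inclusion of~$D$.
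So $\Gamma(E)$ is cospecial, and $r(\Gamma(E))\cong E$ naturally.

Part~(b): a special contramodule $C$ fits into an exact sequence
\begin{equation} \label{C-seq}
 0\rarrow t(C)\rarrow C\overset{\eta_C}\rarrow U\ot C\rarrow0.
\end{equation}
The module $t(C)$ is reduced, as a submodule of~$C$.
It is torsion, since $U\ot\eta_C$ is bijective and
$\Tor_1(U,\,U\ot C)=0$.
Lemma~\ref{recognition-lem}(b) gives a natural isomorphism
$C\cong\Delta(t(C))$.

Conversely, let $E$ be torsion and reduced.
Then $\Delta(E)$ is a contramodule by Lemma~\ref{extension-lem}(b), and
\eqref{ext-seq} gives an exact sequence $0\to E\to\Delta(E)\to D\to0$
with $D=\Ext^1(U,E)$.
As $U\ot E=0$, we have $U\ot\Delta(E)=U\ot D=D$, and
$\eta_{\Delta(E)}$ is the projection onto~$D$.
So $\Delta(E)$ is special, and $t(\Delta(E))\cong E$ naturally.

Part~(c): by~(a) and~(b), the functors $\Delta\circ r$ and
$\Gamma\circ t$ are mutually inverse equivalences between the two
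categories.
Applying \eqref{K-vanishing} with $i=1,2$ to the long exact sequences of
\eqref{M-seq} and~\eqref{C-seq}, we get natural isomorphisms
$\Delta(M)\cong\Delta(r(M))$ and $\Gamma(t(C))\cong\Gamma(C)$.
\end{proof}

\begin{ex} \label{idempotent-ex}
Let $U=R/I$ for a two-sided ideal $I=I^2$, so that
$\Tor_1(U,U)=I/I^2=0$.
Every module is then special and cospecial.
Parts~(a) and~(b) of Theorem~\ref{second-thm} identify three categories:
the modules $M$ with $I\ot M\to M$ bijective, the modules $C$ with
$C\to\Hom(I,C)$ bijective, and the modules $E=IE$ having no nonzero
element annihilated by~$I$.
This equivalence is known from the theory of idempotent rings
(cf.~\cite{Mar}).

The group $\Tor_2(U,U)$ need not vanish here.
Let $R$ be the path algebra over a field of the quiver $1\to2\to3$
modulo the path of length two, and let $I=Re_2R$.
The simple module $S_1$ is a direct summand of $U$ and has the
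projective resolution $0\to Re_3\to Re_2\to Re_1\to S_1\to0$.
Since $Ue_2=0$, we find $\Tor_2(U,S_1)=Ue_3\ne0$.
\end{ex}

\section{Why Does Projective Dimension One Imply Flatness?}
\label{flat-secn}

In this section the rings are commutative.
The following theorem is~\cite[Theorem~5.2]{BP}.

\begin{thm} \label{flat-thm}
Let $u\colon R\to U$ be an epimorphism of commutative rings with\/
$\Tor_1(U,U)=0$ and\/ $\pd{}_RU\le1$.
Then $U$ is flat over~$R$.
\end{thm}

\begin{proof}
Choose an exact sequence $0\to P\to F\to U\to0$ with $F$ free and $P$
projective.
We may assume that $P$ is free too.
Indeed, if $P\oplus P'$ is free, add the free module
$G=(P\oplus P')^{(\mathbb N)}$ to both $P$ and $F$, and note that
$P\oplus G\cong G$ (Eilenberg's trick).
Fix bases of $P$ and~$F$.

Suppose that, for some module $N$, there is a nonzero element
$$
 z=\sum\nolimits_{j=1}^n e_j\ot z_j\ \in\
 \ker(P\ot N\to F\ot N)=\Tor_1(U,N),
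$$
where $e_1,\dots,e_n$ are distinct basis vectors of~$P$.
Their images in $F$ involve only finitely many basis vectors, so they
are the columns of a finite matrix $(a_{ij})$ over~$R$.
We have $\sum_ja_{ij}z_j=0$ for every~$i$.
Multiplying any $n$ of these equations by the adjugate of their
coefficient matrix, we see that every $n\times n$ minor of $(a_{ij})$
annihilates all the $z_j$, and hence annihilates~$z$.

Now $\Tor_1(U,N)$ is a $U$-module, and $R$ acts on it through~$u$.
As $z\ne0$, the annihilator of $z$ in $U$ lies in a maximal ideal
$\m\subset U$.
So all the $n\times n$ minors vanish in the field $k=U/\m$, and the $n$
columns of $(a_{ij})$ are linearly dependent over~$k$.
Therefore $P\ot k\to F\ot k$ is not injective, that is,
$\Tor_1(U,k)\ne0$.
This contradicts Lemma~\ref{vanishing-lem}, because $k$ is a
$U$-module.
\end{proof}

\begin{rem}
The freeness of $P$ is what allowed us to pass to a finite matrix.
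The hypothesis $\pd{}_RU\le1$ cannot be weakened to a bound of~$1$ on
the flat dimension, nor to $\pd{}_RU\le2$, as a well-known example shows
(cf.~\cite{BS}).
Let $R$ be a valuation domain with value group $\mathbb Q$, and let $U$
be its residue field.
The maximal ideal of $R$ is idempotent and is the union of a countable
chain of principal ideals.
Hence $\Tor_1(U,U)=0$, and $U$ has flat dimension at most~$1$ and
projective dimension at most~$2$.
But $U$ is not flat.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AH}
L.~Angeleri H\"ugel, M.~Hrbek.
Silting modules over commutative rings.
\textit{Int. Math. Res. Not.} \textbf{2017}, 4131--4151.

\bibitem{AMSTV}
L.~Angeleri H\"ugel, F.~Marks, J.~\v S\v tov\'\i\v cek, R.~Takahashi,
J.~Vit\'oria.
Flat ring epimorphisms and universal localisations of commutative rings.
arXiv:1807.01982.

\bibitem{BP}
S.~Bazzoni, L.~Positselski.
Matlis category equivalences for a ring epimorphism.
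\textit{J. Pure Appl. Algebra} \textbf{224} (2020).
Numbering as in arXiv:1907.04973v2.

\bibitem{BS}
S.~Bazzoni, J.~\v S\v tov\'\i\v cek.
Smashing localizations of rings of weak global dimension at most one.
\textit{Adv. Math.} \textbf{305} (2017). arXiv:1402.7294.

\bibitem{Bon}
K.~Bongartz.
Tilted algebras.
In: \textit{Representations of algebras}, Lecture Notes in
Math.~\textbf{903}, Springer, 1981, 26--38.

\bibitem{FN}
A.~Facchini, Z.~Nazemian.
Equivalence of some homological conditions for ring epimorphisms.
\textit{J. Pure Appl. Algebra} \textbf{223} (2019).

\bibitem{GL}
W.~Geigle, H.~Lenzing.
Perpendicular categories with applications to representations and
sheaves.
\textit{J. Algebra} \textbf{144} (1991), 273--343.

\bibitem{Harr}
D.~K.~Harrison.
Infinite abelian groups and homological methods.
\textit{Ann. of Math.} \textbf{69} (1959), 366--391.

\bibitem{Hrb}
M.~Hrbek.
One-tilting classes and modules over commutative rings.
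\textit{J. Algebra} \textbf{462} (2016), 1--22.

\bibitem{Mar}
L.~Mar\'\i n.
Morita equivalence based on contexts for various categories of modules
over associative rings.
\textit{J. Pure Appl. Algebra} \textbf{133} (1998), 219--232.

\bibitem{MS}
F.~Marks, J.~\v S\v tov\'\i\v cek.
Universal localizations via silting.
\textit{Proc. Roy. Soc. Edinburgh Sect.~A} \textbf{149} (2019).

\bibitem{Mat}
E.~Matlis.
Cotorsion modules.
\textit{Mem. Amer. Math. Soc.} \textbf{49}, 1964.

\bibitem{PMat}
L.~Positselski.
Triangulated Matlis equivalence.
\textit{J. Algebra Appl.} \textbf{17} (2018). arXiv:1605.08018.

\bibitem{St}
B.~Stenstr\"om.
\textit{Rings of quotients}.
Springer, 1975.

\bibitem{Sto}
J.~\v S\v tov\'\i\v cek.
Flat epimorphisms and silting epimorphisms coincide for commutative
rings.
arXiv:2510.03440.

\end{thebibliography}

\end{document}
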